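\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage{hyperref}
\newcommand{\om}{\omega}
\newcommand{\omt}{\widetilde{\omega}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ord}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}[1]{\mathrm{P}_{\mathrm{#1}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Modulation in $\PP{I}$--$\PP{V}$]{Exponentially Accurate Modulation of Elliptic Behaviours in $\PP{I}$--$\PP{V}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

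\begin{abstract}
Joshi and Liu found that the change of the Hamiltonian over one period of the elliptic behaviour at $z=\infty$ is given by the same formula for $\PP{I}$--$\PP{V}$, with error $\ord(z^{-3})$. We obtain the complete, convergent expansion, and show that the agreement fails at the third order. We then prove that, after a near-identity change of variables, all five equations obey one closed-form modulation law with error $e^{-cr}$ on domains $|z|>2r$. Up to the constant $c$, this accuracy is the best possible. For all parameter values for which the leading order is elliptic, no holomorphic averaged system reproduces the modulation with error below $e^{-Cr}$. In particular, the return map over a period has no meromorphic first integral at infinity.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
The Painlev\'e transcendents that occur in random matrix theory and statistical mechanics are usually recognised by their behaviour at infinity \cite{FIKN}. In a generic direction, a generic solution resembles an elliptic function whose modulus drifts slowly. Joshi and Liu \cite{JL} calculated two terms of this drift. In this paper, we determine it to exponential accuracy and prove that averaging cannot do better.

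The Boutroux forms of $\PP{I}$--$\PP{V}$ used in \cite{JL} can all be written as
\begin{equation}\label{eq:P}
u_{zz}=\frac{m_u}{2m}\,u_z^2-\frac{u_z}{z}-m\,\pa_u\Bigl(W_0+\frac{W_1}{z}+\frac{W_2}{z^2}\Bigr),
\end{equation}
with the following functions of $u$:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|cccc}
\mathrm J& m & W_0 & W_1 & W_2\\ \hline
\mathrm{I}&1&u-2u^3&0&-\frac{2}{25}u^2\\
\mathrm{II}&1&\frac12(u^2-u^4)&\alpha u&-\frac1{18}u^2\\
\mathrm{III}&u^2&\frac12(\delta u^{-2}-\gamma u^2)&-\alpha u+\frac{\beta}{u}&0\\
\mathrm{IV}&u&-\frac12u(u+2)^2&\alpha(u+\frac23)&\frac{\beta}{4u}-\frac u8\\
\mathrm{V}&u(u-1)^2&\frac{\delta u}{(u-1)^2}&\frac{\gamma(u+1)}{2(u-1)}&-\alpha u+\frac\beta u
\end{array}
\]
We assume $\gamma\delta\ne0$ for $\PP{III}$ and $\delta\neq0$ for $\PP{V}$, since otherwise the leading order is not elliptic. There is no other restriction on the complex parameters. The label $\mathrm J$ is omitted throughout.

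The slowly varying Hamiltonian and its level curves are
\[
E=\frac{u_z^2}{2m}+W_0,\qquad C_E:\ w^2=P(u;E):=2m\,(E-W_0).
\]
The smooth completion of $C_E$ has genus one except at two \emph{critical} values of $E$. For a cycle $\la$ on it, put
\[
\omt_\la=\oint_\la\frac{w\,du}{m},\qquad \om_\la=\oint_\la\frac{du}{w}=\omt_\la',
\qquad \langle\la,\mu\rangle=\om_\la\omt_\mu-\omt_\la\om_\mu .
\]
A prime always means $\pa/\pa E$ at fixed $u$. These integrals satisfy the Picard--Fuchs equation $\omt''=F\omt$ of \cite{JL}, so the Wronskian $\langle\la,\mu\rangle$ is constant. The poles of $F$ are the critical values. We list $F$ together with an auxiliary function $\rho$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cc}
\mathrm J& -1/F & -\rho\\ \hline
\mathrm{I}&\frac4{15}(27E^2-2)&\frac4{15}(6u^4-9u^2-6Eu+2)\\
\mathrm{II}&\frac23E(8E-1)&\frac13\bigl(u^5-2u^3+(1-2E)u\bigr)\\
\mathrm{III}&4(E^2+\gamma\delta)&\gamma u^3+\delta/u\\
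\mathrm{IV}&\frac16E(27E-16)&\frac16\bigl(3u^4+18u^3+32u^2+(16-3E)u\bigr)\\
\mathrm{V}&E(4E+\delta)&\delta u(u+1)/(u-1)
\end{array}
\]
We also write $G(u,w)=\rho/w-W_1$.

Elliptic behaviours go back to Boutroux \cite{Bou}, and their modulation for $\PP{I}$ and $\PP{II}$ to Joshi and Kruskal \cite{JK}. If a solution takes the value $a$ at a large point $\Phi$, it takes that value again at a point $\Phi+\Om$ with $\Om\approx\om$. The main formula of \cite[Theorem 1.4]{JL} is
\begin{equation}\label{eq:JL}
E(\Phi+\Om)-E(\Phi)=-\frac{\omt}{\Phi}+\frac{\om\omt}{\Phi^2}+\ord(\Phi^{-3}).
\end{equation}

The isomonodromy method gives the leading elliptic term in terms of monodromy data \cite{Kit94}. Shimomura extended it to $\PP{III}$ and $\PP{V}$ \cite{Sh3,Sh5}, and found the first correction for $\PP{I}$ and $\PP{V}$ \cite{Sh1e,Sh5e}. Kitaev \cite[Section 4]{Kit25} records that the explicit form of the complete elliptic expansions is unknown. Iwaki \cite{Iw} constructed a formal two-parameter solution of $\PP{I}$ by topological recursion. Its Stokes phenomenon is studied in \cite{IT} under summability assumptions.

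The work closest to ours is that of Costin, Costin and Huang \cite{CCH} on $\PP{I}$. From the return map they obtained asymptotically conserved quantities beginning with $z\omt$, with errors that are powers of $z$, and they noted that further orders can be found iteratively. They also found Gamma functions near the critical values.

Our main result, Theorem \ref{thm}, replaces the error in \eqref{eq:JL} by an exponentially small one for all five equations, and gives an exponential lower bound as well. We know of no earlier lower bound of this kind for a Painlev\'e equation. The proof uses the Painlev\'e property, but no linear problem.

\subsection{Main result}
We first fix the initial data and the way in which errors are measured.

\begin{definition}
The data $u(\Phi)=a$, $u_z(\Phi)=p$ are \emph{admissible} if $m(a)\neq0$, $p\ne0$ and $E$ is not critical. For fixed $a$, a disc $U$ in the $E$-plane, with a branch of $p$, is admissible if the data are admissible on its closure. For a vector field $Z$ on $\cD(r,U)=\{|\Phi|>r,\ E\in U\}$, put
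\[
\|Z\|_{r,U}=\sup_{\cD(r,U)}\bigl(|Z\Phi|+|\Phi|\,|ZE|\bigr).
\]
The difference of two maps is measured by the same weighted norm. The time-one map of $Z$ is denoted by $\exp Z$.
\end{definition}

\begin{rem}
Each cycle $\la$ defines a \emph{return map} $T_\la:(\Phi,E)\mapsto(\Phi+\Om_\la,E(\Phi+\Om_\la))$; see Lemma \ref{lem:T}. Averaging to first order replaces it by the flow of
\[
D_\la=\om_\la\,\pa_\Phi-\frac{\omt_\la}{\Phi}\,\pa_E .
\]
This flow is explicit, because $D_\la(\Phi\,\omt_\mu)=\langle\la,\mu\rangle$ for every cycle $\mu$.
\end{rem}

\begin{thm}\label{thm}
Fix one of the equations \eqref{eq:P}, admissible data $(a,p_0)$ and a cycle $\la\ne0$. Let $U$ be a sufficiently small disc about the corresponding value of $E$, and let $U'\Subset U$ be any disc. Write $\om,\omt,\Om$ for $\om_\la,\omt_\la,\Om_\la$.
\begin{enumerate}
\item[(i)] For large $|\Phi|$ there are convergent expansions
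\[
E(\Phi+\Om)-E(\Phi)=\sum_{n\ge1}\frac{e_n}{\Phi^n},\qquad \Om=\om+\sum_{n\ge1}\frac{\Om_n}{\Phi^n}.
\]
Here $e_n$ and $\Om_n$ are polynomials in $\om,\omt$ of degrees at most $n$ and $n+1$. Their coefficients are rational in $(a,p)$ and independent of $\la$. In particular $e_1=-\omt$, $e_2=\om\omt$ and
\[
e_3=-\om^2\omt-\tfrac13\om'\omt^2-\tfrac12G\om'\omt+A_1\omt+B_1\om,\qquad
\Om_1=-\tfrac12\om'\omt-G\om',
\]
where $G=G(a,p)$ and $A_1,B_1$ are constructed in Proposition \ref{prop:I}.

\item[(ii)] There are $c,M>0$ such that for every large $r$ there is a holomorphic map $\Psi=(\hat\Phi,\hat E)$ on $\cD(r,U)$, independent of $\la$, with $\|\Psi-\mathrm{id}\|_{r,U}\le M$ and
\begin{equation}\label{eq:upper}
\|\Psi\circ T_\la-\exp(D_\la)\circ\Psi\|_{2r,U'}\le e^{-cr}.
\end{equation}

\item[(iii)] For every $M$ there is $C>0$ such that, for every large $r$, every holomorphic vector field $Z$ with $\|Z\|_{r,U}\le M$ satisfies
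\begin{equation}\label{eq:lower}
\|T_\la-\exp Z\|_{2r,U'}\ge e^{-Cr}.
\end{equation}
The left side of \eqref{eq:upper} is also at least $e^{-Cr}$, for every holomorphic $\Psi$ with $\|\Psi-\mathrm{id}\|_{r,U}\le M$.
\end{enumerate}
\end{thm}

Part (ii) says that over the period $\la$ each quantity $\hat\Phi\,\omt_\mu(\hat E)$ increases by the constant $\langle\la,\mu\rangle$, up to $\ord(e^{-cr})$. Up to the same error, $\hat E$ increases by the convergent series
\[
\sum_{j\ge1}\frac{D_\la^jE}{j!}\bigg|_{(\hat\Phi,\hat E)}
=-\frac{\omt}{\hat\Phi}+\frac{\om\omt}{\hat\Phi^2}-\frac{\om^2\omt+\frac13\om'\omt^2}{\hat\Phi^3}+\cdots,
\]
which has the same form for all five equations and all parameters. In the original variables this agreement ends with $e_2$, since the part $-\frac12G\om'\omt$ of $e_3$ that is even in $\la$ depends on $a$ and on $W_1$.

\begin{cor}\label{cor}
For $\la\neq0$, no non-constant function of $(1/\Phi,E)$, meromorphic near a point of $\{0\}\times U$, is invariant under $T_\la$.
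\end{cor}

\begin{rem}
The formula for $\Om_1$ is due to Joshi and Liu. Our $G$ differs from that in the December 2017 version of \cite{JL} in three places: the sign of $\alpha u$ for $\PP{II}$, the constant $\frac23\alpha$ for $\PP{IV}$, and the sign of the $\delta$-term for $\PP{V}$. Our results are local in $E$. We neither use nor extend the statement in \cite{JL} on boundedness along rays.
\end{rem}

\subsection{Background}
We use three classical results.
\begin{enumerate}
\item[(a)] Every solution of \eqref{eq:P} is meromorphic on the universal cover of $\mathbb C\setminus\{0\}$ \cite{GLS}.
\item[(b)] On a curve of genus one over a field of characteristic zero, the rational differentials without residues, modulo exact ones, form a space of dimension two \cite{Chev}.
\item[(c)] Let a disc and a compact set lie in a connected Riemann surface. There is $\vartheta\in(0,1)$ such that a holomorphic function bounded by $M_1$ on the surface, and by $M_0\le M_1$ on the disc, is bounded by $M_0^\vartheta M_1^{1-\vartheta}$ on the compact set. This is the two-constants theorem \cite{Ran}.
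\end{enumerate}

Neishtadt \cite{Nei} showed that an analytic near-identity map is exponentially close to some flow. The point of (ii) is that here the flow is that of $D_\la$, in one system of variables for all cycles. Recovering a flow from finite differences of iterates, as in \eqref{eq:log} below, is the discrete averaging of Gelfreich and Vieiro \cite{GV}.

Our formal actions play the role of the Voros periods of the associated linear problems \cite{Iw,BM}. Exact WKB analysis \cite{DDP} leads one to expect their divergence, and Stirling-type series at a nodal curve are familiar from topological recursion \cite{FCCZ}. The use of potential theory to spread divergence is in the spirit of P\'erez-Marco \cite{PM}.

\subsection{Outline of the paper}
Section \ref{sec:T} defines the return maps. Section \ref{sec:avg} constructs the formal actions and proves parts (i) and (ii). Section \ref{sec:div} shows that the actions diverge, and Section \ref{sec:low} deduces part (iii) and Corollary \ref{cor}. Section \ref{sec:con} contains open questions. The identities that must be checked separately for each equation are in Appendix \ref{A}.

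\section{The return maps}\label{sec:T}
In this section we collect the basic properties of the periods and the return maps. From now on $x=1/\Phi$, and $\la_1,\la_2$ is a basis of cycles. Subscripts $1,2$ on $\om,\omt,T,D,I$ refer to this basis.

\subsection{The Picard--Fuchs equation}
By Appendix \ref{A1},
\begin{equation}\label{eq:PF}
(\pa_E^2-F)\,\frac{w}{m}=F\,\pa_u\frac{\rho}{w}.
\end{equation}
Hence $\omt''=F\omt$ for every closed contour. A small loop about a point has $\om=0$, and therefore $\omt=0$. So $w\,du/m$ has no residues, and $\omt$ depends only on the homology class.

At a critical value $E_*$, the function $F$ has a simple pole. With $\ep=E-E_*$, every solution therefore has the form
\begin{equation}\label{eq:frob}
\omt=\varphi_0(\ep)+\ep\,\varphi_1(\ep)\log\ep,
\end{equation}
with $\varphi_0,\varphi_1$ holomorphic. A solution holomorphic at $E_*$ must vanish there. So the local monodromy is unipotent and non-trivial, and it fixes exactly the holomorphic solutions.

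\begin{lem}\label{lem:mon}
The two local monodromies have no common eigenvector, and neither do their squares. Moreover $\langle\la_1,\la_2\rangle\neq0$.
\end{lem}
\begin{proof}
A common eigenvector would be an entire solution. Since $\infty$ is a regular singularity, it would be a polynomial, of degree $d$ with $d(d-1)=\lim_{E\to\infty}E^2F$. This limit is negative in all five cases, which is impossible. Squaring a unipotent matrix does not change its eigenvectors. If $\langle\la_1,\la_2\rangle=0$, the integrals $\omt_\la$ would span a line invariant under monodromy.
\end{proof}

\subsection{The distance to the next repeated value}
With $u$ as independent variable, \eqref{eq:P} becomes
\begin{equation}\label{eq:sys}
\frac{dz}{du}=\frac1w,\qquad \frac{dE}{du}=-\frac1z\Bigl(\frac wm+\pa_uW_1\Bigr)-\frac{\pa_uW_2}{z^2}.
\end{equation}

\begin{lem}\label{lem:T}
Near $x=0$ and given admissible data, there is a unique holomorphic function $\Om_\la(x,a,p)$ with $\Om_\la|_{x=0}=\om_\la$ and $u(\Phi+\Om_\la)=a$. The map $T_\la$ is obtained by solving \eqref{eq:sys} along any loop of class $\la$, based at $(a,p)$, that avoids $w=0$, $m=0$ and $u=\infty$. It preserves $\Phi\,d\Phi\wedge dE$, and
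\begin{equation}\label{eq:T}
E\circ T_\la=E-\omt_\la x+\ord(x^2),\qquad T_\la\circ T_\mu=T_{\la+\mu}.
\end{equation}
\end{lem}
\begin{proof}
Put $z=\Phi+s$, so that $1/z=x/(1+xs)$. Equation \eqref{eq:P} is then holomorphic in $x$. At $x=0$ its solution is the elliptic function $u_0(s)$ that uniformises $C_E$.

Along any compact path on which $u_0\neq\infty$ and $m(u_0)\ne0$, the solution depends holomorphically on $(x,a,p)$. By (a), the result does not depend on the path. Since $p\ne0$, the implicit function theorem at $s=\om_\la$ gives $\Om_\la$. Its uniqueness gives the group law and the description by loops, and \eqref{eq:sys} then gives the expansion in \eqref{eq:T}.

Finally, \eqref{eq:sys} has zero divergence with respect to $z\,dz\wedge dE$, because $\pa_z(z/w)=1/w=\pa_E(w/m)$.
\end{proof}

\begin{rem}
Formula \eqref{eq:JL} does not depend on integrability. Along a fixed loop, put $\phi=\int_a^u du/w$ and $\chi=\int_a^u(w/m+\pa_uW_1)\,du$. For arbitrary rational $W_1,W_2$, system \eqref{eq:sys} gives $e_2=\oint(\chi\,d\phi+\phi\,d\chi-dW_2)=\om\omt$. Our treatment of the higher orders rests on the group law, and so on the Painlev\'e property.
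\end{rem}

\section{Averaging to all orders}\label{sec:avg}
In this section we construct two formal first integrals of \eqref{eq:P} on which the return maps act by translation.

\subsection{The formal actions}
Let $\mathbb K=\mathbb C(u,w)$, the function field of $C_E$ over $\mathbb C(E)$. Put $ds=du/w$ and $\pa_s=w\,\pa_u$, at fixed $E$. Differentiation along solutions of \eqref{eq:P} is
\[
L=\pa_z+\pa_s-\Bigl(\frac qz+\frac{\pa_sW_2}{z^2}\Bigr)\pa_E,\qquad q=\frac{w^2}{m}+\pa_sW_1 .
\]
The differentials $ds$ and $q\,ds$ have no residues, and their periods are $\om$ and $\omt$. By (b) and Lemma \ref{lem:mon}, if $f\in\mathbb K$ and $f\,ds$ has no residues, then
\begin{equation}\label{eq:red}
f=f_0+f_1q+\pa_sf_2,\qquad f_0,f_1\in\mathbb C(E),\quad f_2\in\mathbb K .
\end{equation}
If all the periods of $f\,ds$ vanish, then $f_0=f_1=0$.

Choose a local branch of
\[
g=W_1+\frac12\int_{(u,-w)}^{(u,w)}\frac{w\,du}{m}.
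\]
Then $\pa_sg=q$ and $\pa_s(g')=1$, and \eqref{eq:PF} gives $g''-Fg=FG$. Therefore $h_0=g\om-g'\omt$ satisfies
\begin{equation}\label{eq:h0}
\pa_sh_0=q\om-\omt,\qquad h_0'=-FG\omt=-G\om'.
\end{equation}

\begin{prop}\label{prop:I}
There are $A_n,B_n\in\mathbb K$ such that, for every cycle $\mu$, the formal series
\[
I_\mu=z\,\omt_\mu+h_{0,\mu}+\sum_{n\ge1}\frac{h_{n,\mu}}{z^n},\qquad h_{n,\mu}=A_n\omt_\mu+B_n\om_\mu,
\]
satisfies $LI_\mu=0$. Evaluated at $(z,u,w)=(\Phi,a,p)$, it satisfies
\begin{equation}\label{eq:shift}
I_\mu\circ T_\la=I_\mu+\langle\la,\mu\rangle
\end{equation}
as a series in $x$ with coefficients meromorphic in $(a,E)$.
\end{prop}
\begin{proof}
We suppress $\mu$ and work in $\mathbb K\omt\oplus\mathbb K\om$, with $\omt'=\om$ and $\om'=F\omt$. By Lemma \ref{lem:mon}, a linear relation that holds for every $\mu$ holds for the two components separately.

By \eqref{eq:h0},
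\[
L(z\omt+h_0)=\frac{FGq\,\omt-\om\,\pa_sW_2}{z}+\ord(z^{-2}).
\]
Appendix \ref{A2} shows that $Gq=\pa_sQ$ for some $Q\in\mathbb K$. So $I=z\omt+h_0+(W_2\om-FQ\omt)/z$ satisfies $LI=\ord(z^{-2})$.

Suppose now that $n\geq2$ and that a finite sum $I$ of the required form satisfies $LI=fz^{-n}+\ord(z^{-n-1})$. Take generic $(a,E)$, and integrate this relation along a loop $\Gamma$ of class $\la$ that avoids all poles of the coefficients. On continuation round $\Gamma$, the function $g$ gains $\omt_\la$, so $I$ gains $-\langle\la,\mu\rangle$. Thus
\begin{equation}\label{eq:R}
R_\la:=I\circ T_\la-I-\langle\la,\mu\rangle=x^n\oint_\Gamma f\,ds+\ord(x^{n+1}).
\end{equation}
The left side depends only on $\la$. Hence $f\,ds$ has no residues, and \eqref{eq:red} applies to each component. The integral in \eqref{eq:R} is then $f_0\om_\la+f_1\omt_\la$, with $f_0,f_1\in\mathbb C(E)\omt\oplus\mathbb C(E)\om$.

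Since $T_1$ and $T_2$ commute, $R_{\la_1}\circ T_2-R_{\la_1}=R_{\la_2}\circ T_1-R_{\la_2}$. At order $x^{n+1}$ this reads
\[
D_2\bigl[x^n(f_0\om_1+f_1\omt_1)\bigr]=D_1\bigl[x^n(f_0\om_2+f_1\omt_2)\bigr].
\]
After the symmetric terms cancel, we are left with
\[
\langle\la_1,\la_2\rangle\bigl(f_0'-(n-1)f_1\bigr)=0 .
\]
Consequently
\[
L\Bigl(\frac{f_0}{(n-1)z^{n-1}}-\frac{f_2}{z^n}\Bigr)=-\frac{f_0+f_1q+\pa_sf_2}{z^n}+\ord(z^{-n-1}).
\]
Adding the bracket on the left to $I$ removes the term $fz^{-n}$. Each coefficient of $I$ is changed at most twice, so the induction defines a formal series. Equation \eqref{eq:R} gives \eqref{eq:shift}.
\end{proof}

Every step is an algebraic reduction of the form \eqref{eq:red}. Appendix \ref{A3} gives an example.

\subsection{The expansion of the Hamiltonian}
Let $T^*f=f\circ T$. The operator $T_\la^*-1$ raises the order in $x$. Hence
\begin{equation}\label{eq:log}
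V_\la=\log T_\la^*=\sum_{j\ge1}\frac{(-1)^{j+1}}{j}(T_\la^*-1)^j
\end{equation}
is a formal vector field with $T_\la^*=\exp V_\la$. By \eqref{eq:shift}, $V_\la I_\mu=\langle\la,\mu\rangle$.

The return maps preserve the Poisson bracket $\{f,h\}=x(f'\,\pa_\Phi h-h'\,\pa_\Phi f)$, by Lemma \ref{lem:T}. So $\{I_\la,I_\mu\}-\langle\la,\mu\rangle$ is an invariant series, and it is $\ord(x)$. A leading term of this series would be annihilated by $D_1$ and $D_2$, hence by $\pa_\Phi$. The series therefore vanishes.

Thus $V_\la$ and $\{I_\la,\cdot\}$ agree on $I_1$ and $I_2$. Since $\{I_1,I_2\}\ne0$, they are equal:
\begin{equation}\label{eq:V}
V_\la\Phi=\om_\la-G\om_\la'x+\sum_{n\ge1}h_{n,\la}'x^{n+1},\qquad
V_\la E=-\omt_\la x+\sum_{n\ge1}nh_{n,\la}x^{n+2}.
\end{equation}
The coefficients of \eqref{eq:log} are holomorphic at all admissible data. By \eqref{eq:V} and Lemma \ref{lem:mon}, so are $A_n$ and $B_n$.

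\begin{proof}[Proof of Theorem \ref{thm}(i)]
Convergence follows from Lemma \ref{lem:T}. The coefficients in \eqref{eq:V} are linear in $\om,\omt$ over $\mathbb K$. Each application of $V_\la$ therefore raises the degree in $\om,\omt$ by one, and the order in $x$ by at least one. This gives the polynomial structure of $\exp V_\la$. The stated coefficients follow from \eqref{eq:V} and
\begin{align*}
V_\la^2\Phi&=-\om'\omt x+\ord(x^2),\\
V_\la^2E&=2\om\omt x^2-G\om'\omt x^3+\ord(x^4),\\
V_\la^3E&=-(6\om^2\omt+2\om'\omt^2)x^3+\ord(x^4).\qedhere
\end{align*}
\end{proof}

\subsection{The exponentially small remainder}
We write $[x^n]$ for the coefficient of $x^n$.

\begin{lem}\label{lem:gev}
On each admissible disc, $|h_{n,\la}|\le(Cn)^n$ for some $C$ and all $n\ge1$.
\end{lem}
\begin{proof}
One application of $T_\la$ changes $x$ by $\ord(x^2)$ and $E$ by $\ord(x)$. So for a small $c_0>0$, the first $n$ iterates are holomorphic on $|x|\le c_0/n$ and keep $E$ in a slightly larger disc. Only the terms $j\le n$ of \eqref{eq:log} contribute to $[x^n]V_\la E$, and their sum is $\ord(2^n)$ there. Cauchy's inequality gives $[x^n]V_\la E=\ord((2n/c_0)^n)$. Now use \eqref{eq:V}.
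\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(ii)]
Let $\nu(\Phi,E)=(\Phi\omt_1,\Phi\omt_2)$. By Lemma \ref{lem:mon}, the map $E\mapsto[\omt_1:\omt_2]$ is injective on an admissible disc $U_0\Supset U$ when $U$ is small. So $\nu$ maps $(\mathbb C\setminus\{0\})\times U_0$ biholomorphically onto an open cone. For $E\in U$, this cone contains a ball about $\nu(\Phi,E)$ of radius proportional to $|\Phi|$. Since $d\nu_j=\omt_j\,d\Phi+\om_j\Phi\,dE$, the norm $|d\nu|$ is comparable with $|d\Phi|+|\Phi||dE|$. In the coordinates $\nu$, the map $\exp D_\la$ is translation by $(\langle\la,\la_j\rangle)_{j=1,2}$.

Take $C$ from Lemma \ref{lem:gev} for $\la_1,\la_2$ on $U_0$, and put $N=\lfloor r/(12C)\rfloor$. Let $I_j^N$ be $I_j$ truncated after $x^N$. For $|x|\le1/(2CN)$ we have $|h_{n,\la_j}x^n|\le2^{-n}$ when $1\le n\le N$. Hence $I_j^N-\Phi\omt_j$ is bounded there, independently of $N$. For large $r$, the map
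\[
\Psi=\nu^{-1}\circ(I_1^N,I_2^N)
\]
is therefore defined on $\cD(r,U)$, and $\|\Psi-\mathrm{id}\|_{r,U}$ is bounded.

The function $I_j^N\circ T_\la-I_j^N-\langle\la,\la_j\rangle$ is holomorphic for $|x|\le1/(4CN)$, $E\in U'$, and bounded there independently of $N$. By \eqref{eq:shift} it vanishes to order greater than $N$ at $x=0$. By Schwarz's lemma it is $\ord(3^{-N})$ for $|x|\le1/r$. Applying $\nu^{-1}$ gives \eqref{eq:upper}.
\end{proof}

The new variables begin $\hat\Phi=\Phi-g'+\ord(x)$ and $\hat E=E+gx+\ord(x^2)$. In the coordinates $\nu\circ\Psi$, the errors of successive returns simply add. The law thus remains exponentially accurate over any number of periods that is polynomial in $r$, provided the returns stay in $\cD(2r,U')$.

\section{Divergence of the actions}\label{sec:div}
In this section we show that Lemma \ref{lem:gev} is sharp. We find the most singular part of $h_n$ at a critical value, and then carry the resulting bound to every disc.

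\subsection{A cycle through the node}
Choose $u_*$ and the critical value $E_*=W_0(u_*)$ as follows:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
\mathrm J&u_*&E_*&P(u;E_*)\\ \hline
\mathrm I&1/\sqrt6&\frac23u_*&4(u-u_*)^2(u+2u_*)\\
\mathrm{II}&0&0&u^2(u^2-1)\\
\mathrm{III}&(-\delta/\gamma)^{1/4}&-\gamma u_*^2&\gamma(u^2-u_*^2)^2\\
\mathrm{IV}&-\frac23&\frac{16}{27}&u(u+\frac23)^2(u+\frac83)\\
\mathrm V&-1&-\frac\delta4&-\frac\delta2u(u+1)^2
\end{array}
\]
Let $u_l$, $1\le l\le k$, be the double zeros of $P(u;E_*)$. Thus $k=2$ for $\PP{III}$, and $k=1$ otherwise. Near $u_l$ we use a coordinate $\zeta$ with $\zeta^2=E_*-W_0$.

Throughout this section we assume
\begin{equation}\label{eq:gen}
W_0(a)\neq E_*,
\end{equation}
so that $p$ is holomorphic and non-zero near $E_*$.

Take a closed path $\Gamma$ in the $u$-plane, starting at $a$, that passes once through each $u_l$ along the increasing real $\zeta$-axis. Elsewhere it avoids the zeros of $m$ and of $P(u;E_*)$. For small $\ep=E-E_*>0$, the root $w$ continues along $\Gamma$, and near $u_l$ it equals $\sqrt{2m}\sqrt{\ep+\zeta^2}$. Its limit $w_*$ as $\ep\to0$ equals $\sqrt{2m}\,|\zeta|$ there, so it changes analytic branch at each $u_l$.

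If $k=1$, we add, if necessary, a circuit round a simple zero of $P(u;E_*)$, so that $w$ returns to its initial value. If $k=2$, then $w_*=\pm\sqrt\gamma\,(u^2-u_*^2)$, and the two changes of sign cancel. In either case $\Gamma$ defines a cycle $\la$ on $C_E$. We use this cycle, and omit its subscript, until Section \ref{sec:spread}.

Let $\theta\ne0$ be the value of $(du/d\zeta)/\sqrt{2m}$ at $u_l$. Equivalently, $-1/\theta$ is the derivative $dw_*/du$ on the incoming side. For $\PP{III}$ this has the same value at $u_*$ and $-u_*$, because the branch changes in between. Hence $\om=-k\theta\log\ep+\ord(1)$. By \eqref{eq:frob},
\begin{equation}\label{eq:per}
\omt=b+\ord(\ep\log\ep),\qquad \om'=-\frac{k\theta}{\ep}+\ord(\log\ep)
\end{equation}
for a constant $b$. Since $\om'=F\omt$ and $F$ has a simple pole, $b\neq0$.

Put $b(u)=\int_a^u(w_*/m+\pa_uW_1)\,du$ along $\Gamma$. Its final value is $b$. Write $b_l=b(u_l)$, and let $G_*$ be the value of $G(a,p)$ at $E_*$.

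\begin{lem}\label{lem:scale}
Put $x=\ep t$. There is $t_0>0$ such that, for small $\ep>0$, the map $T$ is holomorphic in $|t|\le t_0$. As $\ep\to0$, uniformly in $t$,
\begin{gather*}
x\Om\to0,\qquad (E\circ T-E)/\ep\to-bt,\\
(\Phi\omt+h_0)\circ T-(\Phi\omt+h_0)\to K(t),
\end{gather*}
where
\[
K(t)=-b\theta\sum_{l}\log(1-b_lt)+k\theta G_*\log(1-bt)-\frac{k\theta}{t}\int_1^{1-bt}\log\eta\,d\eta .
\]
\end{lem}
\begin{proof}
Let $z(u),\mathcal E(u)$ solve \eqref{eq:sys} along $\Gamma$, with initial values $\Phi,E$. Suppose that $|\mathcal E-E|\le\ep/2$ and $|z-\Phi|\le|\Phi|/2$. Then $|w|$ is comparable with $(\ep+\zeta^2)^{1/2}$ near each $u_l$, and with $1$ elsewhere. It follows that $z-\Phi=\ord(\log\ep)$ and $\mathcal E-E=\ord(x)$. If $t_0$ and $\ep$ are small, the supposed bounds are never attained. So the solution exists on all of $\Gamma$ and is holomorphic in $t$. In particular $x\Om\to0$.

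Near $u_l$ we have $w-w_*=\ord(\ep(\ep+\zeta^2)^{-1/2})$, and elsewhere $w-w_*=\ord(\ep)$. Also $1/z=x(1+\ord(\ep\log\ep))$. Therefore
\begin{equation}\label{eq:Eu}
\mathcal E(u)=E-x\bigl(b(u)+\ord(\ep\log\ep)\bigr),
\end{equation}
which gives the second limit.

Next, $\Om-\om=\int_\Gamma\bigl(1/w(u;\mathcal E)-1/w(u;E)\bigr)du$. The part of $\Gamma$ away from the points $u_l$ contributes $\ord(\ep)$. Near $u_l$, put $\zeta=\sqrt\ep\,v$. The integrand is then $\ord((1+v^2)^{-3/2})\,dv$. By \eqref{eq:Eu} and dominated convergence, this part tends to
\[
\theta\int_{-\infty}^\infty\Bigl(\frac1{\sqrt{1-b_lt+v^2}}-\frac1{\sqrt{1+v^2}}\Bigr)dv=-\theta\log(1-b_lt).
\]

Write $E_+=E\circ T$. Then
\[
(\Phi\omt+h_0)\circ T-(\Phi\omt+h_0)=\Om\,\omt(E_+)+\Phi\int_E^{E_+}\om\,dE+\int_E^{E_+}h_0'\,dE .
\]
By \eqref{eq:per}, $\om(E_*+\ep\eta)=\om(E)-k\theta\log\eta+\ord(\ep\log\ep)$ for $|\eta-1|\le\frac12$. Using \eqref{eq:Eu} and \eqref{eq:h0}, the three terms are, up to $o(1)$,
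\[
b\om-b\theta\sum_l\log(1-b_lt),\qquad
-b\om-\frac{k\theta}{t}\int_1^{1-bt}\log\eta\,d\eta,\qquad
k\theta G_*\log(1-bt).
\]
The unbounded terms $\pm b\om$ cancel, and the sum is $K(t)$.
\end{proof}

\subsection{The most singular terms}
\begin{lem}\label{lem:sn}
For $n\ge1$, the limit $s_n=\lim_{\ep\to0+}\ep^nh_n$ exists. There is $c>0$ such that $|s_n|\ge(cn)^n$ for all large $n$ of one parity.
\end{lem}
\begin{proof}
Since $A_n$ and $B_n$ are rational, \eqref{eq:frob} gives
\begin{equation}\label{eq:form}
h_n=M_n(\ep)+\widetilde M_n(\ep)\log\ep,
\end{equation}
with $M_n,\widetilde M_n$ meromorphic at $0$. Asymptotic relations for such functions may be differentiated. Put $d=(E\circ T-E)/\ep$. Taylor's formula and the identity $I_\la\circ T_\la=I_\la$ give
\begin{equation}\label{eq:tay}
\sum_{n\ge1}t^n\Bigl((1+x\Om)^{-n}\sum_{j\ge0}\frac{\ep^{n+j}\pa_E^jh_n}{j!}\,d^j-\ep^nh_n\Bigr)=-K(t)+o(1),
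\end{equation}
coefficient by coefficient in $t$.

Suppose that $s_1,\dots,s_{n-1}$ exist. In the coefficient of $t^{n+1}$, the function $h_{n+1}$ cancels, and $h_n$ contributes $-\ep^{n+1}(n\om h_n+\omt h_n')$. All the other terms converge by Lemma \ref{lem:scale}, so this one converges too.

If the dominant term of \eqref{eq:form} is a multiple of $\ep^{-j}$ or of $\ep^{-j}\log\ep$ with $j\ge1$, then $n\om h_n+\omt h_n'\sim-jb\,h_n/\ep$. Since $b\ne0$, the limit $s_n$ exists. In the remaining case $s_n=0$.

Let $S(t)=\sum s_nt^n$. The limit of \eqref{eq:tay} is
\[
S\Bigl(\frac{t}{1-bt}\Bigr)-S(t)=-K(t).
\]
Apply the Borel transform $t^n\mapsto\xi^{n-1}/(n-1)!$. The substitution on the left becomes multiplication by $e^{b\xi}$, while
\[
\log(1-b_lt)\mapsto\frac{1-e^{b_l\xi}}{\xi},\qquad
\frac1t\int_1^{1-bt}\log\eta\,d\eta\mapsto\frac{e^{b\xi}-1-b\xi}{\xi^2}.
\]
We obtain
\begin{equation}\label{eq:borel}
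\sum_{n\ge1}\frac{s_n\xi^{n-1}}{(n-1)!}=k\theta\Bigl(\frac1{\xi^2}+\frac{G_*}{\xi}\Bigr)-\frac{b\theta\sum_le^{b_l\xi}}{\xi\,(e^{b\xi}-1)} .
\end{equation}

The right side is regular at $0$, because it equals a power series. Its only possible poles are simple and lie at $\xi=2\pi ij/b$, for integers $j\ne0$. Such a pole is present unless $\sum_le^{2\pi ijb_l/b}=0$. For $k=1$ this never happens. For $k=2$ it cannot happen for both $j=1$ and $j=2$.

So there is always a pole. The poles nearest to $0$ lie in a pair $\pm\xi_0$, and
\[
\frac{s_n}{(n-1)!}=\bigl(c_++(-1)^nc_-+o(1)\bigr)\,\xi_0^{-n},\qquad(c_+,c_-)\ne(0,0).
\]
At least one of $c_+\pm c_-$ is non-zero, which proves the bound.
\end{proof}

The parameters in $W_1$ enter \eqref{eq:borel} only through $b_l$ and $G_*$, and $W_2$ does not enter at all. This is why there are no exceptional parameter values.

\subsection{Other energies and other cycles}\label{sec:spread}
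\begin{prop}\label{prop:div}
Assume \eqref{eq:gen}. For every admissible disc $U$ and every cycle $\mu\neq0$, there is $c>0$ such that $\sup_U|h_{n,\mu}|\ge(cn)^n$ for all large $n$ of one parity.
\end{prop}
\begin{proof}
Let $\mathcal B$ be the set of $p$ for which $(a,p)$ is admissible. It is the plane with finitely many points removed. Let $\Sigma\subset\mathcal B$ be a small circle $|\ep|=\ep_0$, on the branch of $p$ used above.

The number $s_n$ is the coefficient of $\ep^{-n}$ in $M_n$. By \eqref{eq:frob}, $M_n$ is a combination of $A_n$ and $B_n$ with fixed holomorphic coefficients. Cauchy's inequality and Lemma \ref{lem:sn} therefore give $c'>0$ with
\begin{equation}\label{eq:circle}
\max_\Sigma\,(|A_n|+|B_n|)\ge(c'n)^n
\end{equation}
for large $n$ of one parity.

Suppose that $n^{-1}\sup_U|h_{n,\mu}|^{1/n}\to0$ along a sequence of such $n$. The functions $h_{n,\mu}$ are holomorphic on the universal cover of $\mathcal B$. By Lemma \ref{lem:gev}, $n^{-1}|h_{n,\mu}|^{1/n}$ is locally uniformly bounded there. By (c), applied to relatively compact subdomains, it tends to $0$ along the sequence, uniformly on compact sets.

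The map $p\mapsto E$ has degree two, so the monodromy over $\mathcal B$ contains the squares of both local monodromies. By Lemma \ref{lem:mon}, there are two lifts of the path $\Sigma$ on which $\mu$ continues to independent cycles. Solving the two equations $h_{n,\mu}=A_n\omt_\mu+B_n\om_\mu$ on these lifts shows that $n^{-1}(|A_n|+|B_n|)^{1/n}\to0$ uniformly on $\Sigma$. This contradicts \eqref{eq:circle}.
\end{proof}

\section{The limit of accuracy of averaging}\label{sec:low}
In this section we turn the growth of the coefficients into a lower bound for every averaged system. We write $T=T_\la$ and $V=V_\la$.

\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{thm}(iii)]
Assume \eqref{eq:gen} first. Let $\|Z\|_{r,U}\le M$, and put $Y=\exp Z$ and $\Delta=\|T-Y\|_{2r,U'}$. The bounded functions $Z\Phi$ and $\Phi\,ZE$ extend holomorphically to $x=0$. Hence $Z$ is given by \eqref{eq:log} with $Y$ in place of $T$, and
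\begin{equation}\label{eq:Zn}
|[x^n]ZE|\le Mr^{n-1}.
\end{equation}

Fix a disc $U''\Subset U'$, and let $n\ge r$. As in Lemma \ref{lem:gev}, there is $c_0>0$, independent of $Z$, $r$ and $n$, with the following property. Starting from $|x|\le c_0/n$, $E\in U''$, the first $n$ iterates of both $T$ and $Y$ stay in $|x|<1/(2r)$, $E\in U'$.

On the latter set, in the coordinates $(x,E)$, the two maps differ by at most $\Delta$. The map $T$ has a Lipschitz constant $\Lambda\ge1$ there that is independent of $r$. So $T^j$ and $Y^j$ differ by at most $j\Lambda^j\Delta$ for $j\le n$. By \eqref{eq:log} and Cauchy's inequality on $|x|=c_0/n$,
\begin{equation}\label{eq:VZ}
|[x^n](VE-ZE)|\le\Delta\,(C_0n)^n\quad\text{on }U'',
\end{equation}
with $C_0$ independent of $Z$, $r$ and $n$.

By \eqref{eq:V} and Proposition \ref{prop:div}, $\sup_{U''}|[x^n]VE|\ge(c_1n)^n$ for some $c_1>0$ and all large $n$ of one parity. Together with \eqref{eq:Zn} and \eqref{eq:VZ}, this gives
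\[
(c_1n)^n\le Mr^{n-1}+\Delta\,(C_0n)^n .
\]
Put $\kappa=\max(1,2/c_1)$, and choose $n$ of that parity in $[\kappa r,\kappa r+2]$. For large $r$, the term $Mr^{n-1}$ is at most half the left side. Hence $\Delta\ge\frac12(c_1/C_0)^n$, which proves \eqref{eq:lower}.

Now let $\Psi$ be holomorphic with $\|\Psi-\mathrm{id}\|_{r,U}$ bounded. By Cauchy's inequalities, its differential on $\cD(2r,U')$ is the identity plus $\ord(1/\Phi)$ in the norm $|d\Phi|+|\Phi||dE|$. So for large $r$ it pulls back bounded vector fields to bounded vector fields on $\cD(2r,U')$. It also changes bounded distances there by a factor of at most two. We use this twice.

If \eqref{eq:gen} fails, choose a nearby $a_1$ for which it holds. Solving \eqref{eq:sys} along the segment from $a_1$ to $a$ gives a map $\Psi$ of this kind, which conjugates the two return maps. Apply the case already proved to $\Psi^*Z$, with $(2r,U',U'')$ in place of $(r,U,U')$. Since $\Psi$ maps $\cD(4r,U'')$ into $\cD(2r,U')$, we obtain \eqref{eq:lower} for $a$, with a larger $C$.

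Finally, for an arbitrary $\Psi$ as in the theorem, take $Z=\Psi^*D_\la$. Then $\exp(D_\la)\circ\Psi=\Psi\circ\exp Z$. So the left side of \eqref{eq:upper} is at least $\frac12\|T-\exp Z\|_{4r,U''}$, and \eqref{eq:lower} applies.
\end{proof}

\subsection{Absence of first integrals}
\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that such a function exists. On a suitable smaller disc, on which $\omt\ne0$, it has the form $x^j(f(E)+\ord(x))$ with $f$ nowhere zero. Invariance gives $D_\la(x^jf)=0$, so $f$ is a constant multiple of $\omt^{-j}$. If $j=0$, we subtract this constant and start again. Taking a root, we obtain a convergent first integral $H=\Phi\omt+\ord(1)$.

Let $X=\{H,\cdot\}$. Since $VH=0$, we have $V=\tau X$ for a formal series $\tau=1+\ord(x)$. Both fields commute with $T^*$, so $\tau$ is invariant. Hence $V\tau=0$ and $X\tau=0$. Therefore
\[
\frac{E\circ T-E}{x}=\frac1x\sum_{j\ge1}\frac{\tau^j}{j!}X^jE .
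\]
The right side is holomorphic in $(\tau,x,E)$ near $\tau=1$, $x=0$, and equals $-\tau\omt$ at $x=0$. By the implicit function theorem, $\tau$ converges. Then $V$ is holomorphic and $T=\exp V$, contrary to \eqref{eq:lower}.
\end{proof}

\section{Conclusion}\label{sec:con}
The coincidence found by Joshi and Liu is the beginning of a law that holds to all orders. In suitable variables, the return maps of each of $\PP{I}$--$\PP{V}$ translate the two actions $\Phi\omt_1$ and $\Phi\omt_2$ by constants. On neighbourhoods of infinity of inner radius of order $r$, the least possible error in this law lies between $e^{-Cr}$ and $e^{-cr}$. The obstruction is the Stirling-type series \eqref{eq:borel}, which comes from a nodal curve but is felt at every energy.

Our constants $c$ and $C$ do not match. The poles of \eqref{eq:borel} suggest that the true exponent is a multiple of one of the periods $|\omt_\mu(E)|$, but we have not proved this. We also leave open when the return maps of two different equations are exactly conjugate to each other, and whether the discrete Painlev\'e equations obey a similar law.

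\appendix
\section{Calculations needed for Sections \ref{sec:T} and \ref{sec:avg}}\label{A}
\subsection{The identity behind the Picard--Fuchs equation}\label{A1}
Since $w'=m/w$, multiplying \eqref{eq:PF} by $w^3/F$ turns it into
\[
P\,\pa_u\rho-\tfrac12\rho\,\pa_uP+\frac{P^2}{m}=-\frac mF .
\]
This is verified by substituting the entries of the two tables in Section \ref{sec:intro} and expanding. For example, for $\PP{III}$ we have $P=\gamma u^4+2Eu^2-\delta$ and
\[
P\,\pa_u\rho-\tfrac12\rho\,\pa_uP=-\gamma^2u^6-4\gamma Eu^4+6\gamma\delta u^2+4\delta E-\frac{\delta^2}{u^{2}}.
\]
Adding $P^2/u^2$ leaves $4(E^2+\gamma\delta)u^2$. Identities of this kind appear in \cite{CCH,JL}.

\subsection{Exactness of $Gq\,ds$}\label{A2}
By \eqref{eq:PF},
\begin{equation}\label{eq:Gq}
Gq\,ds=\frac{\rho}{m}\,du+d\Bigl(\frac{\rho W_1}{w}-\frac{W_1^2}2\Bigr)-\frac1F\,\pa_E\Bigl(\frac{W_1}{w}\Bigr)du .
\end{equation}
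For $\PP{I}$, $\PP{II}$ and $\PP{IV}$, the function $\rho/m$ is a polynomial. For $\PP{III}$ it is $-\gamma u-\delta u^{-3}$, and for $\PP{V}$ it is $-\delta(u+1)/(u-1)^3$. In each case it has a rational primitive.

For $\PP{I}$ we have $W_1=0$. In the other cases, $W_1\,du/w$ is a combination, with constant coefficients, of the following differentials:
\begin{align*}
\PP{II}:&\quad \frac{u\,du}{w}=\frac{dy}{2\sqrt{y^2-y+2E}},&&y=u^2,\\
\PP{III}:&\quad \frac{u\,du}{w}=\frac{dy}{2\sqrt{\gamma y^2+2Ey-\delta}},&&y=u^2,\\
&\quad \frac{du}{uw}=\frac{-dy}{2\sqrt{\gamma+2Ey-\delta y^2}},&&y=u^{-2},\\
\PP{IV}:&\quad \frac{(3u+2)\,du}{w}=\frac{dy}{\sqrt{y(y+2E)}},&&y=u(u+2)^2,\\
\PP{V}:&\quad \frac{(u+1)\,du}{(u-1)w}=\frac{-dy}{\sqrt{2y(E-\delta y)}},&&y=\frac{u}{(u-1)^2}.
\end{align*}
Each square root is a rational function on $C_E$, so loops on $C_E$ map to loops on a conic. The integral of $dy/\sqrt{cy^2+\cdots}$ round such a loop is an integer multiple of $2\pi i/\sqrt c$, and here $c$ does not depend on $E$.

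The last term of \eqref{eq:Gq} therefore has zero integral round every loop. By \eqref{eq:red} it is exact, and so is $Gq\,ds$.

\subsection{The first coefficients for $\PP{I}$}\label{A3}
At the step $n=2$ of Proposition \ref{prop:I},
\[
f=(qFQ-W_2)\,\om+\bigl(FG\,\pa_sW_2+FQ-qFW_2+q\,(FQ)'\bigr)\,\omt .
\]
For $\PP{I}$ we have $q=w^2$, and we may take
\[
FQ=\frac{\frac65u^5-3u^3-3Eu^2+2u}{27E^2-2}.
\]
Reducing $f$ by means of
\[
\pa_s(u^jw)=(4j+6)u^{j+2}-(2j+1)u^j+2jEu^{j-1}
\]
gives $f_0=\frac2{25}\om-\frac{9E}{5(27E^2-2)}\omt$. Hence
\[
A_1=-\frac{6a^5-15a^3-15Ea^2+10a+9E}{5(27E^2-2)},\qquad B_1=\frac{2}{25}(1-a^2).
\]

\end{document}
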